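\documentclass[aps,prx,onecolumn,notitlepage,longbibliography,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Js}{\mathsf{J}}
\newcommand{\vg}{v_{\rm gr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Optimal conversion of a localized excitation into collimated photon emission from an atomic array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that level shifts alone can convert any localized out-of-plane excitation of a planar array, even that of one atom, into a collimated photon with a probability that tends to one as the atom number $N$ grows. By comparison, waiting for a subradiant eigenmode to dominate succeeds with a probability of order $1/N$. Our pulse sequence works at every subwavelength spacing and produces any prescribed smooth beam profile. Its failure probability is of order $1/\sqrt{\ln N}$, and we prove that no choice of level shifts improves this order. For spacings below $\lambda/\sqrt2$ we also give a much simpler protocol, consisting of free spreading, one phase mask and one Zeeman pulse. Its efficiency does not vanish with increasing $N$, and for a suitable excitation of $m\times m$ atoms its loss in spreading is exponentially small in $m$. All bounds are derived analytically for finite arrays in the standard coupled-dipole model.
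\end{abstract}

\maketitle

\section{Introduction}

Regular arrays of cold atoms with subwavelength spacing respond to light collectively~\cite{Facchinetti16,Shahmoon17,Asenjo17}. Experiments have demonstrated a monolayer mirror~\cite{Rui20}, many-body super- and subradiance~\cite{Douglas26}, and the coherent preparation of spin waves outside the light cone~\cite{Adler26}. Theory shows that an excitation which already extends smoothly over such an array can be released as a directed photon with very small error~\cite{Manzoni18,Ballantine21,Rubies22,Solomons24}.

A qubit with a short-range coupling, however, excites only a few atoms. Ballantine and Ruostekoski~\cite{Ballantine20} proposed to let such an excitation spread until a single subradiant eigenmode remains, and then to release it with a Zeeman shift. All other eigenmodes are lost. For nine excited atoms in a $31\times31$ array they found probabilities of $0.018$ for a uniform mode and $0.032$ for an antiferromagnetic mode. The probability falls as $1/N$, while the waiting time grows as $N$ or $N^3$. Later studies have treated the retention and exchange of local excitations~\cite{Patti21,Oba26} and the shape into which they spread~\cite{Wu26}. Efficient directional sources have also been proposed in which a Rydberg interaction couples the qubit directly to the whole emitting ensemble, so that no spreading is needed~\cite{Grankin18,Petrosyan18}. For a local source controlled by level shifts, we know of no earlier proof that the efficiency can remain finite as the beam narrows, nor of a bound on the best efficiency.

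Here we determine how the best efficiency scales. The failure probability can be made of order $1/\sqrt{\ln N}$, and no smaller. This holds for a single excited atom, and for spacings $\lambda/\sqrt2\le d<\lambda$ at which no region of the Brillouin zone is dark. The mechanism is that the squared coupling of an atom to the modes just outside the light cone grows as $\ln N$. A pulse sequence brings these modes into resonance together and empties the initial atoms before they radiate. Since this convergence is slow, we also treat a protocol with a single phase mask, whose finite-size error decreases as a power of $N$.

Several ingredients have precedents. The corresponding logarithm in the dissipative coupling governs superradiance in planar arrays~\cite{Sierra22}. Fast transfer and speed limits for lossless, freely tunable long-range hopping were obtained in Refs.~\cite{Guo20,Tran20}; here the couplings are fixed and dissipative. Our basic step is the product of two reflections used in quantum search~\cite{Grover97}. We use time reversal by state-dependent phases~\cite{Lesovik19}, and state-adapted shifts have also been proposed for canceling coherent interactions in a waveguide~\cite{Rubies26}. The single-mask protocol is related to a quantum spin lens~\cite{Glaetzle17} operated in reverse. Fast phase imprinting on optical spin waves was demonstrated in Ref.~\cite{He20}.

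\section{Atom-light coupling}

\subsection{Single excitation model}

We use the model of Ref.~\cite{Ballantine20}. There are $N=(2R+1)^2$ atoms with a $J=0\to J'=1$ transition, fixed at the sites $j=(j_y,j_z)$, $|j_y|,|j_z|\le R$, of a square lattice in the $yz$ plane. Lengths are measured in units of the spacing $d<\lambda$ and rates in units of the single-atom linewidth $\gamma$, so the wavenumber is $k=2\pi d/\lambda<2\pi$. The excitation amplitudes obey~\cite{Lehmberg70}
\begin{equation}
\dot b=[i\Omega-\Gamma+i\Delta(t)]\,b .
\label{eq:eom}
\end{equation}
The level shifts $\Delta(t)$ are Hermitian and act within each atom. The coupling matrix $\Hc=\Omega+i\Gamma$ has the $3\times3$ blocks
\begin{equation}
\Hc_{jj}=i,\qquad
\Hc_{jl}=\frac{3}{2k^3}\,(k^2+\nabla\nabla)\frac{e^{ik|r|}}{|r|}\bigg|_{r=j-l}\quad(j\ne l).
\label{eq:H}
\end{equation}
Both $\Omega$ and $\Gamma$ are real and symmetric, and neither couples the $x$ polarization to the in-plane ones.

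We write $\hat b(q)=\sum_jb_je^{-iq\cdot j}$, so that $\|b\|^2$ is the average of $|\hat b|^2$ over the Brillouin zone. The emission rate per unit solid angle in the direction $n=(n_x,n_\parallel)$ is
\begin{equation}
\frac{3}{4\pi}\,|n\times\hat b(kn_\parallel)|^2 ,
\label{eq:rate}
\end{equation}
and its integral is $2\ip{b}{\Gamma b}$. In a finite array $\Gamma$ is positive definite (see Sec.~\ref{ss:lower}), so the photon is eventually emitted.

The efficiency $\eta(\theta)$ is the probability of emission, at any time, within an angle $\theta\le\pi/2$ of the $x$ axis. As in Ref.~\cite{Ballantine20}, the beam leaves on both sides of the array, and both are counted. For fixed controls, let $\Ec(b)^2$ be the probability of emission outside these cones from initial amplitudes $b$. It is a positive quadratic form, so $\Ec$ satisfies the triangle inequality, and $\Ec(b)\le\|b\|$.

Throughout, $C$ and $c$ denote positive constants that are independent of $N$, $\theta$ and the initial amplitudes, and may change between lines. Errors of vectors and operators are measured in norm. A quantity is \emph{negligible}, written $O(R^{-\infty})$, if it is $O(R^{-n})$ for every $n$.

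\subsection{Effects of level shifts}
\label{ss:shifts}

We use two kinds of pulses, taken as instantaneous until Sec.~\ref{ss:finite}. A common shift of the excited levels of each atom gives a \emph{phase mask}, $b_j\to e^{i\phi_j}b_j$. A uniform Zeeman splitting along $z$, with pulse area $\pi/2$, turns $x$ polarization into $y$ polarization~\cite{Facchinetti16}. The Zeeman pulse is used only for the release. Until then $b$ is the scalar amplitude of the $x$ polarization.

Masks can reverse the coherent interaction. For a known initial state, $b(t)$ can be computed in advance, and the mask $\phi_j=-2\arg b_j$ replaces $b$ by $b^*$. Since $\Omega$ and $\Gamma$ are real, conjugation before and after an interval $t$ gives $[e^{(i\Omega-\Gamma)t}b^*]^*=e^{(-i\Omega-\Gamma)t}b$. No measurement is involved. We may therefore work with
\begin{equation}
\dot b=[is(t)\Omega-\Gamma]\,b,\qquad s(t)=\pm1,
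\label{eq:sign}
\end{equation}
with arbitrary masks inserted.

To bound the loss, we compare $b$ with a trial path $v$ that experiences the same masks but no dissipation. Let $\dot v=is\Omega v+\rho$, and allow $v$ to make additional jumps $\rho_i$. Suppose that $v$ starts at the unit vector $b(0)$ and ends at a unit vector. Between jumps,
\begin{equation}
\frac{d}{dt}\big(4\re\ip{v}{b}-\|b\|^2\big)
=4\re\ip{\rho}{b}+2\ip{b-v}{\Gamma(b-v)}-2\ip{v}{\Gamma v}
\ge-4\|\rho\|-2\ip{v}{\Gamma v},
\end{equation}
and a jump lowers the bracket by at most $4\|\rho_i\|$. The bracket starts at $3$. It ends at most at $4X-X^2$, where $X\le1$ is the final value of $\re\ip{v}{b}$. Since $3-4X+X^2\ge2(1-X)$,
\begin{equation}
1-X\le\int\ip{v}{\Gamma v}\,dt+2\sum_i\|\rho_i\|+2\int\|\rho\|\,dt .
\label{eq:loss}
\end{equation}
Only the decay rate of the trial path enters, which matters because $\|\Gamma\|$ grows with $N$.

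Between jumps, our trial paths solve $\dot v=is\Omega v$ on the infinite lattice. We call such a path \emph{confined} if $\sum|v_j|$ over the sites outside the array is always negligible. The entries of $\Hc$ are bounded, so restricting a confined path to the array produces a negligible $\rho$ and a negligible change in $\ip{v}{\Gamma v}$. For a confined path we may thus evaluate Eq.~(\ref{eq:loss}) on the infinite lattice and omit its last term.

\subsection{Localized excitation and conversion efficiency}

The initial state $\psi$ is a normalized $x$-polarized excitation of an $m\times m$ patch $S$ containing the central site. Reference~\cite{Ballantine20} describes such a preparation for $m=3$. We derive three results.

\emph{Result 1: unit efficiency.} Fix $d<\lambda$, $m\ge1$, and a nonzero smooth function $\Phi$ with compact support in $(-1,1)^2$. Let $b^\Phi$ be the unit vector with $b^\Phi_j\propto\Phi(j/R)$. For large $N$ and every $\psi$ there is a sequence of $O(N^{1/4})$ masks, lasting a time $O(1/\sqrt{\ln N})$, after which
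\begin{equation}
\re\ip{b^\Phi}{b}\ge1-\frac{C}{\sqrt{\ln N}} .
\label{eq:R1a}
\end{equation}
A Zeeman pulse then gives
\begin{equation}
1-\eta(\theta)\le\frac{C}{\sqrt{\ln N}}+\frac{C}{N\theta^2}.
\label{eq:R1b}
\end{equation}
The constants depend only on $d/\lambda$, $m$ and $\Phi$.

\emph{Result 2: optimality.} For every initial state on $S$, of any polarization, all level shifts $\Delta(t)$, and all $\theta\le\pi/6$,
\begin{equation}
1-\eta(\theta)\ge\frac{e^{-Cm}}{\sqrt{\ln N}},
\label{eq:R2}
\end{equation}
where $C$ depends only on $d/\lambda$. For a fixed patch and $N^{-1/2}(\ln N)^{1/4}\le\theta\le\pi/6$, the least failure probability is therefore of exact order $1/\sqrt{\ln N}$.

\emph{Result 3: a single mask.} Let $d<\lambda/\sqrt2$. Let $\Mc$ be a compact set of quasimomenta, within an open reciprocal unit cell and strictly outside the light cone, on which the group velocity is one-to-one with nonzero Jacobian. Let $W=\int_\Mc|\hat\psi|^2d^2q/(2\pi)^2$. Free evolution for a time proportional to $R$, one mask independent of $\psi$, and one Zeeman pulse give
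\begin{equation}
\sqrt{1-\eta(\theta)}\le\sqrt{1-W}+\frac{Cm}{\theta\sqrt N},
\label{eq:R3a}
\end{equation}
where $C$ depends only on $d/\lambda$ and $\Mc$. One can choose $\Mc$ so that $W>0$ for every $\psi$, and so that an explicit binomial excitation satisfies
\begin{equation}
1-\eta(\theta)\le Ce^{-cm}+\frac{Cm^2}{N\theta^2}.
\label{eq:R3b}
\end{equation}

In particular, Result 3 applies to the nine-atom antiferromagnetic excitation of Ref.~\cite{Ballantine20} at $d=0.45\lambda$. With $\theta$ a large fixed multiple of the diffraction scale $N^{-1/2}$, one mask replaces the $1/N$ efficiency by a constant.

\subsection{Excitation spreading}

\subsubsection{Collective modes}

On the infinite lattice, $\Omega$ and $\Gamma$ multiply $\hat b(q)$ by a collective shift $\omega(q)$ and a linewidth $\Gamma(q)$. By the Weyl expansion, the $xx$ element of Eq.~(\ref{eq:H}) is, for $r\neq0$, the inverse planar Fourier transform of
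\begin{equation}
w(|p|)=\frac{3\pi}{k^3}\frac{|p|^2}{\sqrt{|p|^2-k^2}},
\end{equation}
where the root is $-i\sqrt{k^2-|p|^2}$ for $|p|<k$. Choose a smooth cutoff $\zeta$ of bounded support that equals one for $|p|\le k+1$. The part $(1-\zeta)w$ is real and smooth, and its transform decays faster than any power of $|r|$. The part $\zeta w$ is integrable, and sampling on the lattice periodizes it. Hence
\begin{equation}
\omega(q)+i\Gamma(q)=\sum_{G\in2\pi\mathbb Z^2}(\zeta w)(|q+G|)+\omega_{\rm reg}(q),
\label{eq:symbol}
\end{equation}
with $\omega_{\rm reg}$ real, smooth and periodic. We write $\omega_G$ for the real part of the term $G$.

The only singularities lie on the light circles $|q+G|=k$. At a small distance $\delta$ outside a circle,
\begin{equation}
w(k+\delta)=w_0\delta^{-1/2}+O(\delta^{1/2}),\qquad w_0=\frac{3\pi}{\sqrt{2k^3}},
\label{eq:sing}
\end{equation}
and this expansion may be differentiated. Both $\omega$ and $\Gamma$ are integrable, while $\int\omega^2d^2q$ diverges logarithmically. With $\ell=\ln R$ we have
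\begin{equation}
\int(1+\Gamma)\min(\omega^2,\tau^{-2})\,d^2q\le C\ell\qquad(\tau\ge R^{-1/2}).
\label{eq:int}
\end{equation}
To see this, bound the minimum by $C+C\sum_G\min(\omega_G^2,\tau^{-2})$ and use polar coordinates about $-G$ for each term. The radial integral is $O(\ell)$. On a circle of radius $p>k$, only the other light cones contribute to $\Gamma$. One whose center is a distance $G'$ away contributes at most $C\int(\cos\varphi-c')_+^{-1/2}d\varphi$, where $c'=(p^2+G'^2-k^2)/(2pG')>0$ and the integral runs over $\cos\varphi>c'$. This is bounded uniformly in $c'>0$.

\subsubsection{Transfer to the light circle}
\label{ss:transfer}

We begin the derivation of Result 1 on the infinite lattice without dissipation. Define
\begin{equation}
K=\lfloor R^{1/200}\rfloor,\qquad \tau_i=K^{i+2}R^{-1/2},\qquad \delta_i=\tau_i^2\qquad(i=0,1,2,3).
\end{equation}
Let $\Pi$ project onto $S$, and let $Z=1-2\Pi$, which is a mask. For $\tau=\tau_1,\tau_2$ put $B_\tau=(e^{i\tau\omega}-1)\Pi$. A vector $a$ on $S$ has $|\hat a(q)|\le m\|a\|$. Equation~(\ref{eq:int}) and the integrability of $\omega$ and $\Gamma$ then give
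\begin{equation}
\|B_\tau\|+\|\Gamma^{1/2}B_\tau\|\le C\tau\sqrt\ell,\qquad
\|\Pi B_\tau\|\le C\tau,\qquad \|\Gamma^{1/2}\Pi\|\le C .
\label{eq:B}
\end{equation}
By Eq.~(\ref{eq:sign}), the following step and its inverse can each be performed in a time $2\tau$:
\begin{equation}
U_\tau=e^{i\tau\omega}Ze^{-i\tau\omega}Z
=1+2B_\tau-2B_\tau^\dagger Z-2B_\tau B_\tau^\dagger Z
=1+2(B_\tau-B_\tau^\dagger)+O(\tau).
\label{eq:U}
\end{equation}
A \emph{cycle} consists of $K$ short steps and one inverse long step, and lasts $4\tau_2$. Terms of second order in the steps total $O(\tau_2^2\ell)=O(\tau_2)$, so
\begin{equation}
U_{\tau_2}^{-1}U_{\tau_1}^K=e^{4\tau_2(E-E^\dagger)}+O(\tau_2),\qquad
E=F(\omega)\Pi,\qquad
F(\omega)=\frac{e^{i\tau_1\omega}-1}{2\tau_1}-\frac{e^{i\tau_2\omega}-1}{2\tau_2}.
\label{eq:cycle}
\end{equation}
The function $F$ is a band-pass filter. For real arguments, $|F'|\le1$ and
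\begin{equation}
|F|\le\min(|\omega|,\,2/\tau_1,\,\tau_2\omega^2),\qquad
|F-i\omega/2|\le\tau_1\omega^2+1/\tau_2 .
\label{eq:F}
\end{equation}

We now identify the states to which $E$ couples the patch. For $a$ on $S$, let $\alpha(\varphi)=\hat a(k\cos\varphi,k\sin\varphi)$. In polar coordinates $(p,\varphi)$, with $\delta=p-k$, consider the function
\begin{equation}
\frac{iw_0}{2}\,\alpha(\varphi)\sqrt{\frac{k}{p\,\delta}}\;e^{i\tau w(p)}\qquad(\delta_1\le\delta\le\delta_2),
\label{eq:f}
\end{equation}
set to zero elsewhere. Let $f_{a,\tau}$ be its inverse planar transform, sampled on the lattice. Then
\begin{equation}
\|e^{i\tau\omega}Ea-f_{a,\tau}\|\le C\|a\|\qquad(0\le\tau\le\tau_3).
\label{eq:approx}
\end{equation}

To prove this, take $\|a\|=1$ and note that $\hat f_{a,\tau}$ is the periodization of Eq.~(\ref{eq:f}). Divide the zone according to the number of light circles within a distance $\ell^{-2}$.

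(i) Where there is none, $\hat f_{a,\tau}=0$ and $|\omega|\le C\ell$, so $|F|\le C\tau_2\ell^2$.

(ii) Points near two or more circles lie within $O(1/\ell)$ of finitely many crossings or tangencies, and occupy an area $O(\ell^{-2})$. There $|F|\le C+C\sum_G\min(\omega_G,1/\tau_1)$. For a nearby circle, the square of its term has radial integral $O(\ell)$ over an angular range $O(1/\ell)$. For any other circle the term is $O(\ell)$. Thus $F$ has norm $O(1)$ on this region. The same angular estimate applies to each translate of Eq.~(\ref{eq:f}).

(iii) Near exactly one circle, $\omega=\omega_G+O(\ell)$ on an area $O(\ell^{-2})$. Replacing $F(\omega)$ by $F(w_0\delta^{-1/2})$ outside the circle, and by zero inside, therefore costs $O(1)$. By Eq.~(\ref{eq:F}), replacing this in turn by $iw_0\delta^{-1/2}/2$ on $[\delta_1,\delta_2]$, and by zero elsewhere, has a squared error of at most
\begin{equation}
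C\left[\frac{\delta_1}{\tau_1^2}+\tau_1^2\int_{\delta_1}^\infty\frac{d\delta}{\delta^2}
+\frac{\delta_2}{\tau_2^2}+\tau_2^2\int_{\delta_2}^\infty\frac{d\delta}{\delta^2}\right]=O(1).
\end{equation}
The remaining replacements, $\hat a\to\alpha\sqrt{k/p}$ and $e^{i\tau\omega}\to e^{i\tau w}$, cost $O[(\delta_2+\tau_3\ell)\sqrt\ell]$. This proves Eq.~(\ref{eq:approx}).

The translates of Eq.~(\ref{eq:f}) overlap only in region (ii). Integrating its squared modulus and using Eq.~(\ref{eq:approx}) therefore gives
\begin{equation}
E^\dagger E=g^2\Js+O(g),\qquad g^2=\frac{9\pi}{8k^2}\ln K,\qquad \Js_{jl}=J_0(k|j-l|)\quad(j,l\in S),
\label{eq:gram}
\end{equation}
where $J_0$ is the Bessel function and $\ip{a}{\Js a}=\int|\alpha|^2d\varphi/2\pi$. The coupling $g$ is of order $\sqrt{\ln N}$.

The fixed matrix $\Js$ is positive definite. Indeed, if $\alpha$ vanishes for real $\varphi$, it vanishes at all $\varphi+it$. For generic $\varphi$, the terms $a_j\exp[-ik(j_y\cos(\varphi+it)+j_z\sin(\varphi+it))]$ have distinct growth rates as $t\to\infty$, which forces $a=0$.

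Take the polar decomposition $(1-\Pi)E=V|(1-\Pi)E|$, where $V$ is an isometry from the patch into its complement. Since $\Pi E=O(1)$, Eq.~(\ref{eq:gram}) yields
\begin{equation}
E=gV\Js^{1/2}+O(1).
\label{eq:polar}
\end{equation}
Let $a_n$ be orthonormal eigenvectors of $\Js^{1/2}$, with eigenvalues $\mu_n>0$. Repeating the cycle for a time $t=O(1/g)$ rotates each plane $(a_n,Va_n)$ through the angle $g\mu_nt$. The total error is $O(1/g)$, including the rounding of $t$ to whole cycles. For a single atom, $t=\pi/2g$ completes the transfer.

For a larger patch we use a composite pulse, by a standard argument of ensemble control~\cite{Li06}. Planes with equal $\mu_n$ evolve identically, so we keep one for each distinct value. The cycles have the generator $\bigoplus_ni\mu_n\sigma_y$, whose sign is reversed by $Z$. A common phase on $S$ has the generator $\bigoplus_ni\sigma_z$, up to an overall phase. Repeated commutators give $\bigoplus_ni\mu_n^{2l+1}\sigma_x$ for all $l\ge0$. By the Vandermonde determinant these span $i\sigma_x$ in each plane separately, so the Lie algebra is $\bigoplus_n\mathfrak{su}(2)$.

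Every element of a connected Lie group is a finite product of exponentials of real multiples of any set that generates its algebra~\cite{Jurdjevic72}. Hence a fixed finite list of pulse areas and phases, independent of $N$, sends every $a_n$ to $Va_n$. It takes a time $O(1/g)$. We append a free flight of duration $\tau_3$. By Eqs.~(\ref{eq:approx}) and~(\ref{eq:polar}), the resulting lossless path $v(t)$ ends at
\begin{equation}
v=g^{-1}f_{a,\tau_3}+O(1/g),\qquad a=\Js^{-1/2}\psi .
\label{eq:end}
\end{equation}

\subsubsection{Time evolution in the finite array}

The decay rate along this path stays bounded. By Eqs.~(\ref{eq:B}) and~(\ref{eq:U}), $\|\Gamma^{1/2}(U_\tau^{\pm1}-1)\|\le C\tau\sqrt\ell$. The durations add up to $O(1/\sqrt\ell)$, so all completed steps together change $\|\Gamma^{1/2}v\|$ by $O(1)$. Free evolution preserves this norm. The two reflections within an unfinished step, and the finitely many phases of the composite pulse, each change it by $O(1)$. Thus $\ip{v}{\Gamma v}\le C$ at all times.

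To confine the path we remove the modes closest to the circles. Let $0\le\chi(q)\le1$ vanish within $\delta_0$ of every circle and equal one beyond $2\delta_0$, with $n$th derivatives $O(\delta_0^{-n})$. We use $\chi v$ as the trial path. Its decay rate is no larger than that of $v$.

There are $O(1/\tau_1)$ masks on $S$, and each adds to $v$ a vector on $S$ of norm at most two. Also, $\int s\,dt$ returns to zero after each step. Hence $v(t)$ is always a sum of $O(1/\tau_1)$ terms $e^{i\sigma\omega}a'$, with $a'$ on $S$, $\|a'\|\le2$ and $|\sigma|\le2\tau_3$. By Eq.~(\ref{eq:sing}),
\begin{equation}
|\partial_q^n(\chi e^{i\sigma\omega})|\le C_n(\delta_0^{-1}+\tau_3\delta_0^{-3/2})^n\le C_n'(R/K)^n .
\end{equation}
The corresponding kernel is $O[(R/K|j|)^n]$ for every $n$. Thus $\chi v$ is negligible outside $|j|\le R/8$, and is confined.

Because $\|(1-\chi)\Pi\|\le C\tau_0$, the trial path jumps by $O(\tau_0)$ at the start and at each mask. These jumps sum to $O(\tau_0/\tau_1)=O(1/K)$. The same representation of $v$ gives $\|v-\chi v\|=O(1/K)$ at the end. This stage therefore contributes $O(1/g)$ to Eq.~(\ref{eq:loss}), and ends at Eq.~(\ref{eq:end}).

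\subsubsection{Shaping the envelope}

The state in Eq.~(\ref{eq:end}) is an outgoing cylindrical wave. Stationary phase in the angular integral gives, at a site with polar coordinates $(r,\varphi)$ and $r\ge1$,
\begin{align}
f_{a,\tau_3}&=\frac{A}{\sqrt r}\left[e^{ikr}\alpha(\varphi)u(r)+ie^{-ikr}\alpha(\varphi+\pi)u(-r)\right]+O(\tau_2r^{-3/2}),
\label{eq:wave}\\
u(r)&=\int_{\delta_1}^{\delta_2}\delta^{-1/2}e^{i\delta r+i\tau_3w(k+\delta)}\,d\delta ,
\end{align}
where $A$ depends only on $k$. The remainder and the central site have norm $O(\tau_2)$. We have $|u|\le2\tau_2$, and Plancherel's theorem gives $\int|u^{(n)}|^2dr\le Cg^2\delta_2^{2n}$.

The phase $\Psi(\delta)$ in the integral for $u(-r)$ satisfies $|\Psi'|\ge c(r+\tau_3\delta^{-3/2})$ and $|\Psi''|\le C|\Psi'|/\delta$. One integration by parts gives, with $r_*=\tau_3/\tau_2^3$,
\begin{equation}
|u(-r)|\le C\ell\max_{\delta_1\le\delta\le\delta_2}\frac{\delta^{-1/2}}{r+\tau_3\delta^{-3/2}}
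\le\frac{C\ell}{\tau_3^{1/3}(r+r_*)^{2/3}} .
\end{equation}
The incoming term in Eq.~(\ref{eq:wave}) thus has squared norm $O(\ell^2\tau_3^{-2/3}r_*^{-1/3})=O(\ell^2/K)$.

We apply the conical mask $e^{-ik|j|}$. The trial state is then within $O(1/g)$ of
\begin{equation}
h=Ag^{-1}r^{-1/2}\alpha(\varphi)u(r)\,\chi_{\rm rad}(r).
\end{equation}
Here $\chi_{\rm rad}$ rises smoothly from zero to one on $[1/\delta_2,2/\delta_2]$ and falls to zero on $[R/8,R/4]$. The inner cut costs $O(1/g)$ because $|u|\le2\tau_2$. The outer cut costs $O(1/g)$ because $\chi v$ is negligible there.

Now tile the plane with square cells of side $D=R/K^9=1/(K\delta_2)$, whose orientation is chosen below. Replacing $h$ in each cell by its central value has a squared error of at most $CD^4\sum_{\rm cells}\max|\nabla h|^2$. We have $|\nabla h|^2\le Cg^{-2}r^{-1}(\delta_2^2|u|^2+|u'|^2)$, and $O(n)$ cells meet the ring $r\in I_n=[nD,(n+1)D]$. The squared error is therefore at most
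\begin{equation}
\frac{CD^3}{g^2}\sum_n\max_{I_n}\big(\delta_2^2|u|^2+|u'|^2\big)\le CD^2\delta_2^2=\frac{C}{K^2},
\end{equation}
where we used $D\max_{I_n}|u|^2\le2\int_{I_n}(|u|^2+D^2|u'|^2)\,dr$, and likewise for $u'$.

Next replace the indicator of cell $\nu$ by a smooth function $\Theta_\nu$ supported in that cell. The $\Theta_\nu$ are translates of one another, equal one outside a boundary layer of width $D/K^2$, and have $n$th derivatives $O[(K^2/D)^n]$. This costs $O(1/K)$. The target $b^\Phi$ has an approximation of the same kind. Up to masks and errors $O(1/g)$, both states now have the form
\begin{equation}
\sum_\nu\beta_\nu\Theta_\nu,\qquad \beta_\nu\ge0,\qquad D^2\sum_\nu\beta_\nu^2=1 .
\label{eq:cells}
\end{equation}
The sum runs over one edge-connected set of $O(K^{18})$ cells, all at least $cR$ from the boundary of the array.

We connect any two such states by merging and splitting neighboring cells, as in a network of beam splitters~\cite{Reck94}. Let $M=(\pi,\pi)$. Orient the tiling so that, for each of its four edge directions $n$, the point $kn$ lies only on the central light circle and $kn+M$ lies on none. Only finitely many orientations fail. Set
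\begin{equation}
\delta_*=R^{-4/5},\qquad q_*=(k+\delta_*)n,\qquad t_*=\frac{D}{|w'(k+\delta_*)|}=O(K^{-9}R^{-1/5}).
\end{equation}
To merge a cell $\nu$ into its neighbor $\nu'$ in the direction $n$, imprint $e^{iq_*\cdot j+i\phi}$ on $\nu$ and $e^{i(q_*+M)\cdot j}$ on all other cells. Then wait for the time $t_*$.

For the trial path, we filter each packet smoothly to quasimomenta within $Q=K^3/D\ll\delta_*$ of its carrier. By the derivative bounds on $\Theta_\nu$, the change is negligible. On both filter disks $\Gamma\le C$. The filter times $e^{it\omega}$ has $n$th derivatives $O(D^n)$ for $t\le t_*$, so the path is confined. For $|\xi|\le Q$,
\begin{align}
t_*\,\omega(q_*+\xi)&=t_*w(k+\delta_*)-D\,n\cdot\xi+O(t_*+DQ^2/\delta_*),\\
t_*\,\omega(q_*+M+\xi)&=O(t_*).
\end{align}
Both errors are $O(K^{15}R^{-1/5})$. To this accuracy, the chosen packet moves by exactly one cell and the others stay where they are. With $\phi=\pi/2-t_*w(k+\delta_*)$, the amplitude in cell $\nu'$ becomes
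\begin{equation}
\Theta_{\nu'}\,e^{iq_*\cdot j}\left[i\beta_\nu+(-1)^{j_y+j_z}\beta_{\nu'}\right].
\label{eq:merge}
\end{equation}
Its modulus is $(\beta_\nu^2+\beta_{\nu'}^2)^{1/2}\Theta_{\nu'}$, so a mask restores the form~(\ref{eq:cells}). Conversely, a mask can write the pattern~(\ref{eq:merge}) on one cell, with any ratio of the two amplitudes. The same flight then moves the chosen fraction into an empty neighbor.

Following a spanning tree, we merge all cells into one and split that cell into the target. The $O(K^{18})$ moves take a time $O(K^{-31})$ and have a total error $O(K^{33}R^{-1/5})=O(K^{-7})$, because $R^{1/5}\ge K^{40}$.

The complete trial path runs from $\psi$ to $b^\Phi$. It has a bounded decay rate, a duration $O(1/g)$, and jumps totaling $O(1/g)$. Including conjugations, it uses $O(1/\tau_1+K^{18})=O(N^{1/4})$ masks. Equation~(\ref{eq:loss}) now proves Eq.~(\ref{eq:R1a}).

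\subsubsection{Spreading with a single mask}
\label{ss:single}

We turn to Result 3, and assume $m\le R/4$, since Eq.~(\ref{eq:R3a}) is otherwise trivial. The group velocity $\vg=-\nabla\omega$ is a diffeomorphism on a neighborhood of $\Mc$ in which $\Gamma=0$. Choose a smooth function $0\le\chi_\Mc\le1$, supported in this neighborhood and equal to one on $\Mc$. Then $\psi'=\chi_\Mc\psi$ satisfies
\begin{equation}
\|\psi-\psi'\|\le\sqrt{1-W},\qquad \|\nabla_q\hat\psi'\|\le Cm .
\label{eq:split}
\end{equation}

Let $T=c_0R$, with $c_0|\vg|\le1/8$ on the support of $\chi_\Mc$. For $t\le T$ and $|j|\ge R/4$, the phase $q\cdot j+t\omega(q)$ has a gradient of size at least $|j|/2$. Repeated integration by parts shows that $e^{it\omega}\psi'$ is negligible outside $|j_y|,|j_z|\le R/2$. This path is dark, so its restriction solves Eq.~(\ref{eq:eom}) with a negligible residual. Up to negligible errors, the finite array therefore carries $\psi'$ to $v=e^{iT\omega}\psi'$ without emission.

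The mask is given by the Legendre transform of the dispersion. Choose a real, smooth, compactly supported function $\Lc$ such that, near the support of $\chi_\Mc$,
\begin{equation}
\Lc(\vg(q))=q\cdot\vg(q)+\omega(q),\qquad\text{and hence}\qquad\nabla\Lc(\vg(q))=q .
\end{equation}
The masked state is $h_j=e^{-iT\Lc(j/T)}v_j$. To show that it varies slowly, fix a lattice unit vector $e$ and write $e^{ie\cdot\nabla\Lc(r)}=\int e^{i\xi\cdot r}d\varrho(\xi)$. The measure $\varrho$ is a point mass at zero plus a rapidly decaying density. The transform of $e^{i\xi\cdot j/T}v_j$ is
\begin{equation}
\hat v(q-\xi/T)=e^{i\xi\cdot\vg(q)}\hat v(q)+O\!\left(\frac{|\xi|^2+m|\xi|}{T}\right).
\end{equation}
This follows from Eq.~(\ref{eq:split}) and Taylor's theorem, after extending $\omega$ from the support of $\chi_\Mc$ to a smooth periodic function. Integration against $\varrho$ turns the first term on the right into $e^{ie\cdot q}\hat v(q)$. Thus the sequences $e^{ie\cdot\nabla\Lc(j/T)}v_j$ and $v_{j+e}$ differ by $O(m/T)$ in norm. The mask phases at $j+e$ and $j$ differ by $e\cdot\nabla\Lc(j/T)+O(1/T)$, so
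\begin{equation}
\|\partial h\|\le\frac{Cm}{R},\qquad\text{where}\quad\|\partial h\|^2=\sum_{j,e}|h_{j+e}-h_j|^2 .
\label{eq:smooth}
\end{equation}

A suitable $\Mc$ always exists. For $d<\lambda/\sqrt2$ the dark region is nonempty, and its boundary contains a point that lies on only one light circle. Near that point the Hessian of $\omega$ is a bounded matrix plus one with eigenvalues $w''\propto\delta^{-5/2}$ and $w'/p\propto-\delta^{-3/2}$. It is therefore invertible at a nearby dark point $q_0$, and we take $\Mc$ to be a small square of half-side $\epsilon_0$ about $q_0$. A nonzero trigonometric polynomial cannot vanish on a square, so $W>0$ for every $\psi$.

Labeling the sites of the patch by $0\le l_y,l_z<m$, the binomial excitation is
\begin{equation}
\psi_l\propto e^{iq_0\cdot l}\binom{m-1}{l_y}\binom{m-1}{l_z}.
\label{eq:binom}
\end{equation}
It has $|\hat\psi(q_0+\xi)|^2\propto[\cos(\xi_y/2)\cos(\xi_z/2)]^{2m-2}$. Consequently $1-W\le C\sqrt m\cos^{2m-2}(\epsilon_0/2)\le Ce^{-cm}$.

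\subsection{Photon release}

Let $h$, with $\|h\|\le1$, be supported at least $cR$ from the boundary. We turn it into $y$ polarization with the Zeeman pulse and let it decay with no further control. Then
\begin{equation}
\Ec(h)\le\frac{C\|\partial h\|}{\theta}+O(R^{-\infty}).
\label{eq:release}
\end{equation}

For the derivation, fix $Q_0$ with $0<2Q_0<\min(k,2\pi-k)$. Let $0\le\chi_0\le1$ be smooth, equal to one for $|q|\le Q_0$, and zero for $|q|\ge2Q_0$. The in-plane $2\times2$ matrix $\hat\Hc(q)$ has the form~(\ref{eq:symbol}), with $k^2-pp^T$ in place of $|p|^2$ in the numerator of $w$. On the support of $\chi_0$ it is smooth and its imaginary part is uniformly positive. The $n$th derivatives of $\chi_0e^{it\hat\Hc}$ are therefore $O[(1+t)^ne^{-ct}]$.

It follows that the infinite-lattice solution starting from $\chi_0h$ has tails $O(R^{-\infty})e^{-ct/2}$ outside the array. Its restriction solves the finite problem with a residual $\rho(t)$ of the same order. By Duhamel's formula and $\Ec(\rho)\le\|\rho\|$, the values of $\Ec$ in the two problems differ negligibly.

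On the infinite lattice, each component $q$ in the support of $\chi_0$ radiates all of its weight into the two directions with $kn_\parallel=q$. No other diffraction order is open. Hence $\Ec(\chi_0h)^2$ is, up to a negligible error, at most the weight of $\hat h$ at $|q|>k\sin\theta$. Since $\int|q|^2|\hat h|^2d^2q\le C\|\partial h\|^2$, this weight is at most $C\|\partial h\|^2/\theta^2$. Likewise $\|(1-\chi_0)h\|\le C\|\partial h\|$, which proves Eq.~(\ref{eq:release}).

For Result 1, write the right side of Eq.~(\ref{eq:R1a}) as $1-\epsilon$. The probability of emission before the release is at most $2\epsilon$, and $\|b-b^\Phi\|^2\le2\epsilon$. Thus $1-\eta\le6\epsilon+2\Ec(b^\Phi)^2$. Since $\|\partial b^\Phi\|\le C/R$, Eq.~(\ref{eq:R1b}) follows. Emission preserves inner products, so the photon also has an overlap of at least $1-\epsilon$ with the photon that $b^\Phi$ would emit.

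For Result 3, apply the triangle inequality to $\psi=\psi'+(\psi-\psi')$, with both terms restricted to the array. Equations~(\ref{eq:split}), (\ref{eq:smooth}) and~(\ref{eq:release}) give Eq.~(\ref{eq:R3a}). The state~(\ref{eq:binom}) then gives Eq.~(\ref{eq:R3b}).

\subsection{The effects of early emission}
\label{ss:lower}

Result 2 holds because a localized state radiates at wide angles and cannot leave its patch arbitrarily fast. We now allow all polarizations and arbitrary $\Delta(t)$.

A point $p$ of the square $\mathcal A=[0.4k,0.6k]^2$ corresponds to two directions $n_\pm$, at an angle $\vartheta\in(\pi/6,\pi/3)$ from the axis. The matrix $1-(n_+n_+^T+n_-n_-^T)/2$ has eigenvalues $1$, $\sin^2\vartheta$ and $\cos^2\vartheta$, all at least $1/4$. The solid-angle element is $d^2p/(k^2\cos\vartheta)$. For $\theta\le\pi/6$, Eq.~(\ref{eq:rate}) therefore gives
\begin{equation}
1-\eta(\theta)\ge\frac{3\pi}{2k^2}\int_0^\infty\|b(t)\|_{\mathcal A}^2\,dt,\qquad
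\|b\|_{\mathcal A}^2=\int_{\mathcal A}|\hat b|^2\frac{d^2p}{(2\pi)^2}\le\|b\|^2 .
\label{eq:wide}
\end{equation}
Since $\|b\|_{\mathcal A}>0$ for $b\ne0$, the same estimate shows that $\Gamma$ is positive definite in a finite array.

Vectors on $S$ satisfy $\|a\|_{\mathcal A}\ge\kappa\|a\|$ with $\kappa=e^{-Cm}\le1$. To check this in one variable, interpolate a polynomial of degree less than $m$ in $e^{ip}$ at $m$ points spaced by $k/5m$. On the unit circle, the $l$th Lagrange polynomial is bounded by $(Cm)^{m-1}/[l!\,(m-1-l)!]\le C'^m$. The squared maximum of the polynomial is thus at most $e^{Cm}$ times the sum of its squared values at the nodes. Averaging over the offset of the nodes turns this sum into an integral over $[0.4k,0.6k]$. Applying the bound in both variables gives the claim.

Equation~(\ref{eq:H}) implies $\|\Hc_{jl}\|\le C/(1+|j-l|)$. Summing squares gives
\begin{equation}
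\bar g=\|\Hc\Pi\|=\|\Pi\Hc\|\le Cm\sqrt{\ln N}.
\end{equation}
The level shifts commute with $\Pi$, so they change neither $\|\Pi b\|$ nor $\|(1-\Pi)b\|$. The couplings within the complement of $S$ cannot increase the latter norm. Therefore
\begin{equation}
\|\Pi b(t)\|\ge1-\bar gt,\qquad\|(1-\Pi)b(t)\|\le\bar gt .
\end{equation}
For $t\le\kappa/4\bar g$ we obtain $\|b\|_{\mathcal A}\ge\kappa-2\bar gt\ge\kappa/2$. Inserting this in Eq.~(\ref{eq:wide}) yields
\begin{equation}
1-\eta(\theta)\ge\frac{3\pi\kappa^3}{32k^2\bar g},
\end{equation}
which proves Eq.~(\ref{eq:R2}).

\subsection{The effects of finite pulses and additional decay}
\label{ss:finite}

Instantaneous pulses are not essential. The row sums of Eq.~(\ref{eq:H}) give $\|\Hc\|\le CR$, so a pulse of duration $t_p$ differs from the ideal one by $O(Rt_p)$. The probability of emission during the pulse obeys the same bound. With shifts of size $O(N)$ and $t_p=1/N$, the pulses of Result 1 have a total error $O(N^{-1/4})$, which leaves Eqs.~(\ref{eq:R1a}) and~(\ref{eq:R1b}) unchanged.

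An additional independent decay at a fixed rate $\gamma'$ multiplies the amplitudes by $e^{-\gamma't}$. The spreading in Result 1 lasts only $O(1/\sqrt{\ln N})$, so Eq.~(\ref{eq:R1a}) survives such decay. The release would still suffer the usual branching loss.

\section{Concluding remarks}

A localized excitation has an overlap of order $1/N$ with any one extended mode, which limits schemes that select a mode by waiting. We have shown that the array itself imposes no such limit. With level shifts as the only control, the efficiency of collimated emission tends to one at every subwavelength spacing, and the least failure probability is of order $1/\sqrt{\ln N}$. The shifts leave the ground state unchanged, so the same pulses map a superposition of the ground state and $\psi$ to a photonic qubit.

Result 1 is an asymptotic statement about the model. Its constants are not optimized, and the scale separations used in its derivation require sizes far beyond experimental arrays. For a given transition, retardation would eventually invalidate Eq.~(\ref{eq:eom}), and we have not included position fluctuations. Result 3 is the one suited to implementation. It needs two pulses and a time of order $\sqrt N$, and it reaches a failure probability $\epsilon$ from a patch of side $O(\ln(1/\epsilon))$, however large the array. We claim no numerical efficiency for a particular array size.

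Open questions include the best constant in the $1/\sqrt{\ln N}$ law and the best efficiency when the level shifts are bounded independently of $N$.

\end{document}
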